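\documentclass[10pt]{article}
\usepackage{amssymb, amsmath}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Fact}{Fact}
\def\qed{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}

\title{Concentration and decoupling inequalities for quadratic maps of log-concave and $s$-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a dimension free concentration inequality for the image of an arbitrary log-concave probability by a polynomial of degree two with values in any normed space. In the real case, it says that every moment of $\ip{AX}{X}-\E\ip{AX}{X}$ is at most a universal constant times the same moment of $\ip{AX}{X'}$, where $X'$ is an independent copy of $X$. This is the bound predicted for quadratic forms by the optimal concentration conjecture of Lata{\l}a and Wojtaszczyk. We deduce a Hanson--Wright inequality in terms of centroid bodies, Kahane--Khintchine type inequalities with constant one in front of the mean, and versions for $s$-concave probabilities.
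\end{abstract}

\section{Introduction}

The aim of this paper is to show that a quadratic map of a log-concave vector is at least as concentrated as its decoupled version. No independence or symmetry is assumed. The constant depends neither on the dimension, nor on the order of the moment, nor on the normed space. The proof transports an arbitrary Borel set along chords which are short for a gauge attached to their midpoint. We then show that this gauge behaves, against all affine vector fields, as if it were independent of the point.\\

We first fix some notation. For $s\le 0$, a probability $\mu$ on $\R^n$ is $s$-concave if
$$
\mu(\lambda F+(1-\lambda)G)\ge\big(\lambda\mu(F)^s+(1-\lambda)\mu(G)^s\big)^{1/s}
$$
for all compact sets $F,G$ of positive measure and all $\lambda\in[0,1]$. The limit case $s=0$ is that of log-concave probabilities. The letters $X,X',X''$ denote independent vectors of law $\mu$. If $W$ is a random element of a normed space, then $\|W\|_p=(\E\|W\|^p)^{1/p}$. The centroid body $Z_p$ of $\mu$ is the convex set with support function
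$$
h_{Z_p}(\theta)=\|\ip{\theta}{X}\|_p .
$$
The letters $C,c$ denote positive universal constants, which may change from line to line, and $a\simeq b$ means $ca\le b\le Ca$. We often use the following form of Borell's lemma (\cite{Bor1}, \cite[Theorem 2.4.6]{BGVV}): if $X$ is log-concave and $N$ is a seminorm, then
\begin{equation}\label{borell}
\|N(X)\|_q\le C\,\frac qp\,\|N(X)\|_p,\qquad 1\le p\le q .
\end{equation}

Bourgain \cite{Bou} extended inequalities of this kind to polynomials. Localization then led, through the works of Gu\'edon \cite{G}, Carbery and Wright \cite{CW} and Nazarov, Sodin and Volberg \cite{NSV}, to the sharp dilation inequality for Borel sets of Fradelizi \cite{F} and of Bobkov and Nazarov \cite{BN}. For a vector valued polynomial $Q$ of degree two and a log-concave $X$, it gives
\begin{equation}\label{kk}
\|Q(X)\|_p\le Cp^2\,\|Q(X)\|_{1/2},\qquad p\ge 1 .
\end{equation}
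The extremal measures of the dilation inequality are one-dimensional. It therefore does not detect that, in high dimension, $\|Q(X)\|$ is usually very close to its mean.

In 2008, Lata{\l}a and Wojtaszczyk \cite{LW} proposed a description of the concentration of each individual symmetric log-concave probability. They conjectured that $\mu(F+CZ_p)\ge 1-e^{-p}$ for all $p\ge2$ and all Borel sets $F$ with $\mu(F)\ge 1/2$. For smooth functions, this reads
\begin{equation}\label{lw}
\|f(X)-\E f(X)\|_p\le C\sup_x\|\ip{\nabla f(x)}{X'}\|_p .
\end{equation}
The case $p=2$ is the Kannan--Lov\'asz--Simonovits conjecture. The corresponding variance bound was proved for $f(x)=|x|^2$ by Klartag and Lehec \cite{KL} (see also Chen and Klartag \cite{CK}), for quadratic forms by Letwin \cite{Le}, and in general in \cite{BKL,SZ,BK}. A short proof is presented by Milman \cite{M}. For large $p$, this theorem gives (\ref{lw}) with $Z_p$ replaced by the ellipsoid $pZ_2$, which can be too large by a factor of order $p$. For subgaussian log-concave measures, the logarithmic Sobolev inequality of \cite{O} gives a Euclidean ball of radius of order $\sqrt p$. Finally, Zhang \cite{Z} proved Lata{\l}a's conjecture on weak and strong moments.

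\medskip\noindent{\bf Theorem} \cite{Z} {\it If $X$ is log-concave, $N$ is a seminorm and $p\ge1$, then}
\begin{equation}\label{zhang}
\|N(X)\|_p\le \E N(X)+C\sup_{u\in Z_p}N(u).
\end{equation}

For higher moments of quadratic forms, the classical results assume independent coordinates (Hanson and Wright \cite{HW}, Lata{\l}a \cite{La}) or Gaussian concentration of convex functions (Adamczak \cite{A}). Our main result needs only log-concavity. We write $DQ(x)u$ for the derivative of $Q$ at $x$ in the direction $u$.

\begin{Thm}\label{main}
Let $\mu$ be a log-concave probability on $\R^n$. Let $Q$ be a polynomial of degree at most two on $\R^n$ with values in a normed space $E$. For $p\ge2$, let
$$
D_p=\|DQ(X)(X'-X'')\|_p .
$$
Then, for all Borel sets $F,G$ in $\R^n$ of measure at least $e^{-p}$,
\begin{equation}\label{sets}
\dist\big(Q(F),Q(G)\big)\le C D_p .
\end{equation}
Moreover, for every $1$-Lipschitz function $g:E\to\R$,
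\begin{equation}\label{mom}
\|g(Q(X))-\E g(Q(X))\|_p\le CD_p .
\end{equation}
\end{Thm}

If $X$ is centered, then $\|DQ(X)X'\|_p\le D_p\le 2\|DQ(X)X'\|_p$. So for $E=\R$ we obtain (\ref{lw}) for polynomials of degree two, with the supremum in $x$ improved to an $L^p$ mean. This is the form which the Maurey--Pisier inequality \cite{P} takes for Gaussian vectors. It can be restated as a decoupling inequality.

\begin{Cor}\label{dec}
Let $(U,V)$ be a centered log-concave vector in $\R^n\times\R^n$. Let $V'$ be a copy of $V$ independent of $U$. Then, for every $p\ge 2$,
$$
\|\ip UV-\E\ip UV\|_p\le C\|\ip U{V'}\|_p .
$$
In particular, for every centered log-concave $X$ and every matrix $A$,
\begin{equation}\label{quad}
\|\ip{AX}X-\E\ip{AX}X\|_p\le C\|\ip{AX}{X'}\|_p .
\end{equation}
\end{Cor}

\pf Apply (\ref{mom}) to $Q(u,v)=\ip uv$. Its derivative at $(U,V)$ in the direction of an independent copy $(U',V')$ is the sum of two variables distributed as $\ip U{V'}$. For (\ref{quad}), take $(U,V)=(AX,X)$.\qed

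Inequality (\ref{quad}) is optimal up to the constant for each $p$. Indeed, by classical decoupling \cite{DG}, it can be reversed when $X$ has independent coordinates and $A$ is symmetric with zero diagonal. The case $p=2$ is, up to the constant, Letwin's theorem.

We do not prove the full conjecture (\ref{lw}), nor its analogue for arbitrary polynomials of degree three or more. The two places where the degree matters are pointed out at the end of the paper.\\

In section 2 we compute $D_p$ on examples. In section 3 we deduce distribution and Kahane--Khintchine type inequalities and extend Theorem \ref{main} to $s$-concave probabilities. Section 4 contains the proof of Theorem \ref{main}. Like \cite{CK,Le,M}, it relies on the moment map of Cordero-Erausquin and Klartag \cite{CEK}. It uses neither the Kannan--Lov\'asz--Simonovits theorem nor (\ref{zhang}).

\section{The decoupled term on examples}

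In this section $X$ is centered and log-concave, and $p\ge2$. We write $Q(x)=A(x,x)+b(x)+Q(0)$, with $A$ symmetric bilinear and $b$ linear.

\subsection{Vector valued polynomials}

\begin{Fact}\label{formula}
We have
$$
D_p\simeq \E\|DQ(X)X'\|+\E\sup_{u\in Z_p}\|DQ(X)u\|+\sup_{u,v\in Z_p}\|A(u,v)\| .
$$
\end{Fact}

\pf Each term on the right of (\ref{zhang}) is at most a constant times the left hand side. Let $\ell$ be linear and $w$ be a vector. Jensen's inequality gives $N(w)\le\E N(\ell X+w)$, and therefore
$$
\|N(\ell X+w)\|_p\simeq \E N(\ell X+w)+\sup_{v\in Z_p}N(\ell v).
$$
Apply this to $\|DQ(X)X'\|$ in the variable $X'$, and then in the variable $X$ to each of the two resulting terms. We obtain the three terms of the statement and a fourth one, $\sup_{v\in Z_p}\E\|A(v,X')\|$. Since $2A(X,v)=DQ(X)v-\E DQ(X)v$, the fourth term is at most the second one.\qed

\subsection{Real quadratic forms}

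For $E=\R$, the first term in Fact \ref{formula} is at most the second one. We get the following Hanson--Wright inequality.

\begin{Cor}\label{hw}
For every symmetric matrix $A$,
$$
\|\ip{AX}X-\E\ip{AX}X\|_p\le C\Big(\E\sup_{u\in Z_p}\ip{AX}u+\sup_{u,v\in Z_p}\ip{Au}v\Big).
$$
\end{Cor}

If $X$ has identity covariance and $Z_p$ lies in the Euclidean ball of radius $\sigma_p$, the right hand side is at most $C(\sigma_p\|A\|_{HS}+\sigma_p^2\|A\|_{op})$. But the corollary also uses the shape of $Z_p$. For example, let $(U,V)$ be any log-concave vector such that $U$ is uniform on $[-1,1]^n$ and $V$ has density $2^{-n}e^{-\sum|v_i|}$. Then $\ip U{V'}$ is a sum of independent subexponential variables, so Corollary \ref{dec} gives Bernstein's inequality
$$
\Big\|\sum_{i=1}^n (U_iV_i-\E U_iV_i)\Big\|_p\le C(\sqrt{np}+p),
$$
without any independence of the pairs $(U_i,V_i)$.

\subsection{Polynomials in independent vectors}

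\begin{Cor}
Let $X_1,\dots,X_k$ be independent centered log-concave vectors, with independent copies $X_1',\dots,X_k'$. Let $P$ be a real polynomial of degree at most two in each of them. Denote by $\E_i$ and $D_i$ the expectation and the derivative in the $i$-th vector. Then
$$
\|({\rm Id}-\E_1)\cdots({\rm Id}-\E_k)P\|_p\le C^k\|D_1\cdots D_kP(X_1,\dots,X_k)[X_1',\dots,X_k']\|_p .
$$
\end{Cor}

\pf Operators acting on different vectors commute. Apply (\ref{mom}) to each vector in turn, the others being fixed, and use Fubini's theorem.\qed

\section{Distribution and Kahane--Khintchine type inequalities}

\subsection{Log-concave probabilities}

The next corollary refines (\ref{kk}) for each given $\mu$ and $Q$, as (\ref{zhang}) refines (\ref{borell}).

\begin{Cor}
Let $X$ be centered and log-concave, let $Q$ be as in section 2, and let $p\ge2$. Then
$$
\|Q(X)\|_p\le\E\|Q(X)\|+C\Big(\E\|DQ(X)X'\|+\E\sup_{u\in Z_p}\|DQ(X)u\|+\sup_{u,v\in Z_p}\|A(u,v)\|\Big).
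$$
If $M$ is a median of $\|Q(X)\|$, then each of the events $\|Q(X)\|>M+CD_p$ and $\|Q(X)\|<M-CD_p$ has probability at most $e^{-p}$. If moreover $M>0$ and $D_p\le cM$, then
$$
\PP(\|Q(X)\|\le\e M)\le 12\,e^{-p}\sqrt\e,\qquad 0<\e\le 1/2 .
$$
\end{Cor}

\pf The first inequality follows from (\ref{mom}) and Fact \ref{formula}. The deviation bounds follow from (\ref{sets}) applied to level sets. The small deviation inequality of \cite[section 3.2]{F} gives
$$
\PP(\|Q(X)\|\le \e M)\le 4\sqrt{2\e}\,\log\frac1{\PP(\|Q(X)\|\ge M/2)} .
$$
If $D_p\le cM$, the last probability is at least $1-e^{-p}$, so the logarithm is at most $2e^{-p}$.\qed

\subsection{$s$-concave probabilities}

For $s<0$, one more term appears.

\begin{Thm}\label{sconc}
Let $X$ be $s$-concave with $s=-1/r$, and let $2\le p\le r/16$. Let $Q$ and $D_p$ be as in Theorem \ref{main}, and let $A$ be the quadratic part of $Q$. Then, for every $1$-Lipschitz $g:E\to\R$,
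\begin{equation}\label{smom}
\|g(Q(X))-\E g(Q(X))\|_p\le C\Big(D_p+\sqrt{\frac pr}\;\E\|A(X-X',X-X')\|\Big).
\end{equation}
Moreover, $\|N(X)\|_p\le C(\E N(X)+\sup_{Z_p}N)$ for every seminorm $N$. Hence Fact \ref{formula} holds in this range when $X$ is centered.
\end{Th m}

The last term in (\ref{smom}) is necessary. Take the Student distribution with $r$ degrees of freedom and $Q(x)=|x|^2$, and let $n\to\infty$. Then the left hand side is of order $n\sqrt{p/r}$, whereas $D_p$ is of order $\sqrt{np}$. For the Euclidean norm, the bound on $\|N(X)\|_p$ was proved in \cite{AGL}.

\medskip
\pf We use the classical representation of $X$ as a projective image of a log-concave vector. We may assume that $X$ is full dimensional. By Borell's theorem \cite{Bor2}, its density is $W^{-(n+r)}$ with $W$ convex. Let $(Y,T)$ have a density on $\R^n\times(0,\infty)$ proportional to
$$
t^{r-1}e^{-tW(y/t)} .
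$$
This density is log-concave. The change of variables $y=tx$ shows that we may take $X=Y/T$. Multiplying $(Y,T)$ by a constant, we assume $\E T=1$.

By Pr\'ekopa's theorem, the ratio of the density of $T$ to the Gamma density with shape $r$ and mean one is log-concave. It is therefore at least one exactly on an interval. Since both laws have the same mean, $T$ is dominated in the convex order by this Gamma law. Hence, for $1\le k\le r/2$,
\begin{equation}\label{T}
\|T\|_k+\|1/T\|_k\le C\qquad\hbox{and}\qquad \|T-1\|_k\le C\sqrt{k/r}.
\end{equation}

We first prove the second assertion. H\"older's inequality gives $\|N(X)\|_p\le C\|N(Y)\|_{2p}$. Together with (\ref{kk}) and (\ref{borell}), it also gives, for every $\theta$,
$$
\E N(Y)\le C\|N(Y)\|_{1/2}\le C\E N(X),\qquad
\|\ip\theta Y\|_{2p}\le C\|\ip\theta Y\|_{p/2}\le C\|\ip\theta X\|_p .
$$
We conclude by applying (\ref{zhang}) to $Y$.

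Inequality (\ref{smom}) does not depend on the choice of the origin, so we may assume $\E Y=\E(TX)=0$. Then
$$
DQ(X)X'=\E\big[T''DQ(X)(X'-X'')\mid X,X'\big],\qquad b(X')=\E\big[T\,DQ(X)X'\mid X'\big].
$$
Thus $\|b(X)\|_p+\|A(X,X')\|_p\le CD_p$. Passing through the exponent $p/2$ as above, and using (\ref{borell}) in each variable, we get
$$
\|b(Y)\|_{2p}+\|A(Y,Y')\|_{2p}\le CD_p .
$$
Theorem \ref{main} for $Y$, inequality (\ref{kk}) and H\"older's inequality now give
$$
\|g(Q(Y))-\E g(Q(Y))\|_p\le CD_p,\qquad \|A(Y,Y)\|_{2p}\le C\big(\E\|A(X,X)\|+D_p\big).
$$
We have $Q(X)-Q(Y)=(T^{-2}-1)A(Y,Y)+(T^{-1}-1)b(Y)$ and $8p\le r/2$. So (\ref{T}) yields
$$
\|Q(X)-Q(Y)\|_p\le C\sqrt{p/r}\,\big(\E\|A(X,X)\|+D_p\big).
$$
Finally, if $S,S',S''$ are independent copies of $A(X,X)$, then $2S=(S+S')+(S+S'')-(S'+S'')$. Hence
$$
\E\|A(X,X)\|\le\tfrac32\E\|S+S'\|\le\tfrac32\E\|A(X-X',X-X')\|+CD_p .
$$
This proves (\ref{smom}).\qed

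\section{Proof of Theorem \ref{main}}

It is enough to prove (\ref{sets}). Indeed, applied to level sets, it shows that for every $q\ge p$ the variable $g(Q(X))$ is within $CD_q$ of its median with probability at least $1-2e^{-q}$. Applying (\ref{borell}) to $X'-X''$ and then to $(X,1)$, we get $D_q\le C(q/p)^2D_p$. Integrating the tails gives (\ref{mom}).

The proof of (\ref{sets}) has five steps. The main one is Step 3. The closest earlier statement is the Key Inequality of \cite{M}, which bounds the Hessian of the moment potential against matrix fields of small energy by $L^2$ arguments. We work instead with finite second differences, as in Caffarelli's contraction theorem \cite{C}, and we obtain a comparison for increasing convex functions.\\

{\bf Step 1: Reduction to a smooth measure.}\\

Fix any number $D>D_p$. We shall prove that $\dist(Q(F),Q(G))\le CD$. We may assume that $E$ is finite dimensional. Replacing $F$ by $\{x;\ \dist(Q(x),Q(F))<D\}$, and likewise for $G$, we may also assume that $F$ and $G$ are open. Choose a finite symmetric family $(\xi_j)_{j\le J}$ in $E^*$ such that
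$$
\tfrac12\|e\|\le\max_j\xi_j(e)\le\|e\|,\qquad e\in E .
$$
Expanding the exponential and using (\ref{borell}), we find a universal $c_0>0$ such that, for every log-concave $X$, every seminorm $N$ and every $\kappa>0$,
\begin{equation}\label{exp}
\|N(X)\|_p\le\kappa\quad\Longrightarrow\quad \E e^{c_0pN(X)/\kappa}\le e^p .
\end{equation}
Set $\kappa=150D$ and $\lambda=c_0p/(2\kappa)$, and define the affine vector fields
$$
\theta_j=\lambda\nabla(\xi_j\circ Q).
$$
We claim that, after replacing $\mu$ by another probability and moving the origin, we may assume the following.

\medskip\noindent
(a) The measure $\mu$ is centered and has density $e^{-V}$, where $V$ is smooth and $\alpha I\le\nabla^2V\le\beta I$ for some $\alpha,\beta>0$. Moreover $\mu(F),\mu(G)\ge e^{-2p}$.

\medskip\noindent
(b) There is a Borel set $B$ such that
$$
\E\exp\Big(2\max_j\ip{\theta_j(3x)}X\Big)\le e^p\ \hbox{ for } x\notin B,\qquad
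\Big\|\frac1\alpha\max_j|\theta_j(3X)|^2\,{\bf 1}_B(X)\Big\|_p\le p .
$$

To see this, consider the convex function $h(x)=\|DQ(x)(X'-X'')\|_p$. By Markov's inequality, $\mu(h>e^2D)\le e^{-2p}$. Let $\Omega$ be the intersection of $\{h\le e^2D\}$ with a closed ball so large that $\mu(\Omega^c)\le e^{-p}/2$. Fix $\alpha>0$ such that $e^{-\alpha|x|^2/2}\ge1/2$ on $\Omega$. For $\e\ge0$, let $\mu_\e$ be the probability proportional to
$$
e^{-\alpha|x|^2/2}\big(({\bf 1}_\Omega\,\mu)*\gamma_\e\big),
$$
where $\gamma_\e$ is the centered Gaussian measure of covariance $\e I$. For $\e>0$, its potential is smooth, with Hessian between $\alpha I$ and $(\alpha+1/\e)I$. As $\e\to0$, it converges weakly to $\mu_0$, together with all its moments. We have $\mu_0\le4\mu$ and
$$
\mu_0(F),\ \mu_0(G)\ge e^{-p}/4>e^{-2p}.
$$
Since $F$ and $G$ are open, they have $\mu_\e$-measure larger than $e^{-2p}$ for small $\e$.

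Let $X_\e$ have law $\mu_\e$ and mean $b_\e$, and set $h_\e(x)=\|DQ(x)(X_\e-b_\e)\|_p$. Then $h_\e\to h_0$ locally uniformly, and $h_0\le16^{1/p}h\le4h$. The map $DQ$ is affine and $b_0\in\Omega$. Therefore
$$
h_0(3x-2b_0)\le 3h_0(x)+2h_0(b_0)\le20e^2D<\kappa,\qquad x\in\Omega .
$$
So, for small $\e$, the set $B_\e=\{x;\ h_\e(3x-2b_\e)>\kappa\}$ avoids a fixed neighbourhood of $\Omega$, and $\mu_\e(B_\e)\to0$. Take $\e$ small and put the origin at $b_\e$. The first part of (b) follows from (\ref{exp}). The second follows from the Cauchy--Schwarz inequality, because $\alpha$ is fixed and the moments of $\mu_\e$ stay bounded. This proves the claim.\\

{\bf Step 2: Second differences of the moment potential.}\\

We recall three known facts, valid under (a). The first two are also collected in \cite[sections 2 and 3]{M}.

\medskip\noindent
1) There is a convex function $\psi$ on $\R^n$ such that $m=e^{-\psi}dy$ is a probability and $\nabla\psi$ pushes $m$ forward to $\mu$ \cite{CEK}. It is smooth, and $\tau=\nabla^2\psi$ satisfies $\beta^{-1}I\le\tau\le\alpha^{-1}I$ \cite[Proposition 4.4]{FM}. In particular, $\nabla\psi$ is a diffeomorphism of $\R^n$ and
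\begin{equation}\label{MA}
\log\det\tau=V(\nabla\psi)-\psi .
\end{equation}

\noindent
2) For a vector field $w$, let ${\rm div}_m w={\rm div}\,w-\ip{\nabla\psi}w$. The weighted Laplacian of the complete Riemannian manifold $(\R^n,\tau)$, equipped with $m$, is
$$
Lf={\rm div}_m(\tau^{-1}\nabla f)=\tr(\tau^{-1}\nabla^2f)-\ip{\nabla V(\nabla\psi)}{\nabla f}.
$$
Kolesnikov \cite[Corollary 4.2]{Ko} proved that its Bakry--\'Emery curvature is at least $1/2$.

\medskip\noindent
3) Let $(Y_t)$ be the diffusion generated by $L$, and let $(P_t)$ be its semigroup. By the curvature bound, $(P_t)$ is conservative and ergodic. Moreover, the derivative formula with damped parallel transport holds \cite[section 2.2]{W}. In our coordinates, it provides random matrices $O_t$ with $\|O_t\|_{op}\le1$ such that, for every bounded smooth $f$ with bounded gradient,
\begin{equation}\label{der}
\tau(y)^{-1/2}\nabla P_tf(y)=e^{-t/2}\,\E\big[O_t\,\tau(Y_t)^{-1/2}\nabla f(Y_t)\mid Y_0=y\big].
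\end{equation}

Our local gauge is the second difference
$$
\Delta(y,\theta)=\psi(y+\theta)+\psi(y-\theta)-2\psi(y).
$$
It satisfies $0\le\Delta(y,\theta)\le|\theta|^2/\alpha$. From now on, $Y$ has law $m$. For fixed directions, $\Delta$ is controlled by the linear functionals of $X$.

\begin{Lem}\label{fixed}
Let $\Theta\subset\R^n$ be finite and symmetric, and let $N(x)=\max_{\theta\in\Theta}\ip\theta x$. Then
$$
\E\exp\Big(\frac12\max_{\theta\in\Theta}\Delta(Y,\theta)\Big)\le\E e^{2N(X)} .
$$
\end{Lem}

\pf Let $\omega(y)=\max_{\theta\in\Theta}\psi(y+\theta)-\psi(y)$, so that $\Delta(y,\theta)\le2\omega(y)$ for $\theta\in\Theta$. Partition $\R^n$ into Borel sets $S_\theta$ such that $\theta$ attains this maximum on $S_\theta$.

The translates $S_\theta+\theta$ are pairwise disjoint. Indeed, a point $w$ in both $S_\theta+\theta$ and $S_\eta+\eta$ satisfies $\psi(w)\ge\psi(w\pm(\theta-\eta))$. By strict convexity, this forces $\theta=\eta$.

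For $y\in S_\theta$, convexity gives $\omega(y)\le N(\nabla\psi(y+\theta))$. We also have $\omega(y)-\psi(y)=2\omega(y)-\psi(y+\theta)$. Hence
$$
\int e^{\omega}dm\le\sum_{\theta\in\Theta}\int_{S_\theta+\theta}e^{2N(\nabla\psi)}dm\le\E e^{2N(X)} .
$$
\qed

To let the directions depend on the point, we need a pointwise estimate. Write $\tau=\tau(y)$ and $\tau_\pm=\tau(y\pm\theta)$. Then $\nabla_\theta^2\Delta=\tau_++\tau_-$ and $\nabla_y\nabla_\theta\Delta=\tau_+-\tau_-$. The first half of the proof below is a finite difference version of a computation of Kolesnikov \cite{Ko} and Klartag \cite{K}.

\begin{Lem}\label{point}
For all $y,\theta\in\R^n$ and all $n\times n$ matrices $\sigma$ and $O$ with $\|O\|_{op}\le1$,
$$
\tr\big(O\tau^{-1/2}(\tau_+-\tau_-)\sigma\big)\le (L_y\Delta+\Delta)(y,\theta)+\tr\big(\sigma^T(\tau_++\tau_-)\sigma\big).
$$
\end{Lem}

\pf Let $R_\pm=\tau^{-1/2}\tau_\pm\tau^{-1/2}$, $x=\nabla\psi(y)$ and $x_\pm=\nabla\psi(y\pm\theta)$. The convexity of $V$ and (\ref{MA}) give
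$$
\ip{\nabla V(x)}{x_\pm-x}\le V(x_\pm)-V(x)=\log\det R_\pm+\psi(y\pm\theta)-\psi(y).
$$
Therefore
$$
L_y\Delta+\Delta\ge q:=\sum_\pm\big(\tr R_\pm-n-\log\det R_\pm\big).
$$
Set $S=R_++R_-$ and $H=S^{-1/2}(R_+-R_-)S^{-1/2}$. Then $R_\pm=\frac12S^{1/2}(I\pm H)S^{1/2}$ and $H^2\le I$. With $\rho(u)=u-1-\log u\ge0$, we get
$$
q=2\,\tr\rho(S/2)-\log\det(I-H^2)\ge 2\,\tr\rho(S/2)+\tr H^2 .
$$
The inequality $u\ge2\log u$ gives $S\le4I+4\rho(S/2)$. It follows that
$$
\|(R_+-R_-)S^{-1/2}\|_{HS}^2=\tr(SH^2)\le4\,\tr H^2+4\,\tr\rho(S/2)\le4q .
$$
The left hand side of the lemma equals
$$
\tr\big(O(R_+-R_-)S^{-1/2}\cdot S^{1/2}\tau^{1/2}\sigma\big).
$$
By the Cauchy--Schwarz inequality, it is at most $q+\|S^{1/2}\tau^{1/2}\sigma\|_{HS}^2$. This last squared norm is $\tr(\sigma^T(\tau_++\tau_-)\sigma)$.\qed

{\bf Step 3: Decoupling the gauge from the vector fields.}

\begin{Prop}\label{key}
Let $\theta_1,\dots,\theta_J:\R^n\to\R^n$ be affine. Let $\Phi$ be a smooth convex function on $[0,\infty)^J$ which is nondecreasing in each variable, and whose derivatives of order at most two have polynomial growth. If $X=\nabla\psi(Y)$ and $X'$ has law $\mu$ and is independent of $Y$, then
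$$
\E\,\Phi\Big(\big(\Delta(Y,\theta_j(X))\big)_j\Big)\le\E\,\Phi\Big(\big(3\Delta(Y,\theta_j(3X'))\big)_j\Big).
$$
\end{Prop}

\pf Let $Y_0$ have law $m$, and let $X_0=\nabla\psi(Y_0)$. For $a>0$ and $t\ge 0$, define
$$
U(y,x)=\Phi\Big(\big(a\Delta(y,\theta_j(ax))\big)_j\Big),\qquad \Gamma(t,a)=\E\, U(Y_t,X_0).
$$
We write $\Delta_j$ for $\Delta(y,\theta_j(ax))$. We write $\Phi_j$ and $\Phi_{jl}$ for the partial derivatives of $\Phi$ at $(a\Delta_j)_j$. Below, all expectations are of functions evaluated at $(y,x)=(Y_t,X_0)$.

Since $\tau$ is bounded, $U$ and its derivatives of order at most two are bounded by a polynomial in $|x|$, uniformly in $y$. The drift of $L$ has linear growth, and $m$ has moments of all orders. So $\Gamma$ is continuous for $t\geq 0$ and of class $C^1$ for $t>0$, and
\begin{equation}\label{first}
\partial_t\Gamma=\E L_yU,\qquad a\partial_a\Gamma=\E\Big[a\sum_j\Phi_j\Delta_j+\ip x{\nabla_xU}\Big].
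\end{equation}

We now compute $\partial_t\Gamma$ in two other ways. Fix $t>0$ and set
$$
K(y,x)=P_t[U(\cdot,x)](y),\qquad
\mathcal C=\int\sum_i(\partial_{y_i}\partial_{x_i}K)(y,\nabla\psi(y))\,dm(y).
$$
Consider the vector fields
$$
w_1(y)=\tau(y)^{-1}(\nabla_yK)(y,\nabla\psi(y)),\qquad w_2(y)=(\nabla_xK)(y,\nabla\psi(y)).
$$
By the chain rule, at $x=\nabla\psi(y)$,
\begin{eqnarray*}
{\rm div}_mw_1&=&L_yK+\sum_i\partial_{y_i}\partial_{x_i}K,\\
{\rm div}_mw_2&=&\tr(\tau\nabla_x^2K)-\ip x{\nabla_xK}+\sum_i\partial_{y_i}\partial_{x_i}K .
\end{eqnarray*}
By the bounds above, (\ref{der}) and $L_yK=P_tL_yU$, these fields and their divergences belong to $L^1(m)$. So both divergences have integral zero, which gives
\begin{equation}\label{three}
\partial_t\Gamma=-\mathcal C=\E\big[\tr(\tau_0\nabla_x^2U)-\ip x{\nabla_xU}\big],\qquad\hbox{where }\tau_0=\tau(Y_0).
\end{equation}
Define
$$
\mathcal A=L_yU+a\sum_j\Phi_j\Delta_j,\qquad \mathcal B=\tr(\tau_0\nabla_x^2U).
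$$
From (\ref{first}) and (\ref{three}),
\begin{equation}\label{sum}
\E(\mathcal A+\mathcal B)=2\partial_t\Gamma+a\partial_a\Gamma .
\end{equation}

Next we bound $\mathcal C$. Let $A_j$ be the linear part of $\theta_j$, and let $\tau_{j,\pm}=\tau(y\pm\theta_j(ax))$. Set
$$
\sigma_j=aA_j\tau_0^{1/2},\qquad u_j=a\tau^{-1/2}\nabla_y\Delta_j,\qquad v_j=a\tau_0^{1/2}\nabla_x\Delta_j .
$$
The chain rule gives
\begin{eqnarray*}
\mathcal A&=&a\sum_j\Phi_j\,(L_y\Delta_j+\Delta_j)+\sum_{j,l}\Phi_{jl}\ip{u_j}{u_l},\\
\mathcal B&=&a\sum_j\Phi_j\,\tr\big(\sigma_j^T(\tau_{j,+}+\tau_{j,-})\sigma_j\big)+\sum_{j,l}\Phi_{jl}\ip{v_j}{v_l}.
\end{eqnarray*}
On the other hand, apply (\ref{der}) to the functions $\partial_{x_i}U(\cdot,x)$ with $x$ fixed. We obtain
\begin{eqnarray*}
e^{t/2}\mathcal C&=&\E\,\tr\big(O_t\,\tau^{-1/2}(\partial_{y_k}\partial_{x_i}U)_{k,i}\,\tau_0^{1/2}\big)\\
&=&\E\Big[a\sum_j\Phi_j\,\tr\big(O_t\tau^{-1/2}(\tau_{j,+}-\tau_{j,-})\sigma_j\big)+\sum_{j,l}\Phi_{jl}\ip{O_tu_j}{v_l}\Big].
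\end{eqnarray*}
Since $\Phi_j\ge0$, Lemma \ref{point} applies to each term of the first sum. The matrix $(\Phi_{jl})$ is positive semidefinite and $O_t$ is a contraction, so the second sum is at most
$$
\sum_{j,l}\Phi_{jl}\big(\ip{u_j}{u_l}+\ip{v_j}{v_l}\big).
$$
Thus $\mathcal C\le e^{-t/2}\E(\mathcal A+\mathcal B)$. In view of (\ref{three}) and (\ref{sum}), this means that
$$
(e^{t/2}+2)\,\partial_t\Gamma+a\partial_a\Gamma\ge0 .
$$

The function $a(t)=3/(1+2e^{-t/2})$ satisfies $a'=a/(e^{t/2}+2)$ and increases from $1$ to $3$. Hence $t\mapsto\Gamma(t,a(t))$ is nondecreasing. Its value at $t=0$ is the left hand side of the proposition. As $t\to\infty$, the law of $(Y_t,X_0)$ converges weakly to $m\otimes\mu$, and its marginals do not change. By the polynomial bound on $U$, the limit of $\Gamma(t,a(t))$ is the right hand side.\qed

We apply this to the fields of Step 1. Let $\varphi$ be the Legendre transform of $\psi$, so that $\nabla\varphi=(\nabla\psi)^{-1}$. Set
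$$
M(x)=\max_j\Delta\big(\nabla\varphi(x),\theta_j(x)\big).
$$
For $x\notin B$, Lemma \ref{fixed}, property (b) and the inequality $u^p\le(p/e)^pe^u$ give
$$
\big\|\max_j\Delta(Y,\theta_j(3x))\big\|_p\le2p .
$$
For $x\in B$, we use $\Delta\le|\theta|^2/\alpha$ and the second part of (b). Altogether,
$$
\big\|\max_j\Delta(Y,\theta_j(3X'))\big\|_p\le3p .
$$
Now take $\Phi(u)=\big(\sum_j(1+u_j)^k\big)^{p/k}$ in Proposition \ref{key} and let $k\to\infty$. We get
\begin{equation}\label{M}
\|M(X)\|_p\le1+9p\le10p .
\end{equation}

{\bf Step 4: Transport along short chords.}\\

We denote relative entropy by $H(\cdot|\cdot)$. We use two known results. The first is the transport inequality with Bregman cost of Bobkov and Ledoux \cite{BL}, in the form given by Cordero-Erausquin \cite[Proposition 1.1]{CE}. It states that, for a probability $\tilde\nu$ with finite second moment,
\begin{equation}\label{breg}
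\inf\ \E\big[\psi(\tilde Y)-\psi(Y)-\ip{\nabla\psi(Y)}{\tilde Y-Y}\big]\le H(\tilde\nu|m),
\end{equation}
where the infimum runs over all couplings $(Y,\tilde Y)$ of $m$ and $\tilde\nu$.

The second is the convexity of $H(\cdot|\mu)$ along generalized geodesics, for $\mu$ log-concave \cite[Theorem 9.4.10]{AGS}. Suppose that $(\tilde Y,X_0)$ and $(\tilde Y,X_1)$ are square integrable and that both are optimal couplings for the quadratic cost. Then the relative entropy of the law of $(X_0+X_1)/2$ is at most the average of those of the laws of $X_0$ and $X_1$. Ahn and Chewi \cite{AC} used this convexity together with a Bregman cost in the analysis of sampling algorithms.

\begin{Lem}\label{chord}
Let $F$ be a Borel set with $\mu(F)\ge e^{-2p}$. There are random vectors $X_0$, of law $\mu$, and $X_1\in F$, and a random variable $R\ge0$, with the following properties. The law of $Z=(X_0+X_1)/2$ has entropy at most $p$ relative to $\mu$, we have $\E R\le2p$, and
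$$
\ip\theta{X_1-X_0}\le R+\Delta(\nabla\varphi(Z),\theta)\qquad\hbox{for all }\theta\in\R^n .
$$
\end{Lem}

\pf Let $\nu=\mu(\cdot|F)$ and let $\tilde\nu$ be its image by $\nabla\varphi$. Then $H(\tilde\nu|m)=H(\nu|\mu)\le2p$. Let $(\tilde Y,X_0)$ be an optimal coupling of $\tilde\nu$ and $\mu$ for the quadratic cost. Set $X_1=\nabla\psi(\tilde Y)$, which has law $\nu$. The coupling $(\tilde Y,X_1)$ is also optimal, since $\psi$ is convex. This gives the entropy bound for $Z$.

The cost in (\ref{breg}) equals $\psi(\tilde Y)+\varphi(\nabla\psi(Y))-\ip{\nabla\psi(Y)}{\tilde Y}$. So the infimum is attained by our coupling, and
$$
\E\big[\psi(\tilde Y)+\varphi(X_0)-\ip{X_0}{\tilde Y}\big]\le2p .
$$
Let $R=\varphi(X_0)+\varphi(X_1)-2\varphi(Z)\ge0$. Since $\varphi(Z)\ge\varphi(X_1)+\ip{\tilde Y}{Z-X_1}$, we have
$$
R\le\varphi(X_0)-\varphi(X_1)-\ip{\tilde Y}{X_0-X_1}=\psi(\tilde Y)+\varphi(X_0)-\ip{X_0}{\tilde Y}.
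$$
Hence $\E R\le2p$. Finally, put $y=\nabla\varphi(Z)$ and add the two Young inequalities
$$
\ip{y+\theta}{X_1}\le\varphi(X_1)+\psi(y+\theta),\qquad \ip{y-\theta}{X_0}\le\varphi(X_0)+\psi(y-\theta).
$$
As $\ip yZ=\varphi(Z)+\psi(y)$, this gives the last assertion.\qed

{\bf Step 5: Conclusion.}\\

Since $Q$ has degree at most two, $Q(X_1)-Q(X_0)=DQ(Z)(X_1-X_0)$. Lemma \ref{chord} then gives
$$
\frac\lambda2\|Q(X_1)-Q(X_0)\|\le\max_j\ip{\theta_j(Z)}{X_1-X_0}\le R+M(Z).
$$
Let $W=\max(1,M/(10p))$. By (\ref{M}), $\int W^pd\mu\le2$. The variational formula for entropy yields
$$
p\,\E\log W(Z)\le p+\log2\le2p .
$$
By Markov's inequality, each of the events $R>10p$ and $W(Z)>e^{10}$ has probability at most $1/5$. Therefore the set of points $x$ such that
$$
\dist(Q(x),Q(F))\le\frac{20(1+e^{10})p}\lambda=C_1D
$$
has $\mu$-measure at least $3/5$, where $C_1$ is universal. The same holds for $G$, so these two sets meet. We conclude that $\dist(Q(F),Q(G))\le2C_1D$. Letting $D$ decrease to $D_p$ proves (\ref{sets}).\qed

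\noindent{\bf Remark:} Lemmas \ref{fixed}, \ref{point} and \ref{chord} do not involve $Q$. Apart from the reduction of Step 1, the degree enters in two places. One is the midpoint formula of Step 5. The other, which is the real obstacle to (\ref{lw}), is that the fields in Proposition \ref{key} are affine. It is this property which turns the first order term of (\ref{three}) into a dilation.

\end{document}
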